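\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Vop}{\mathsf V}

\title[The second variation of the $G_2$-Hilbert functional]{The second variation of the $G_2$-Hilbert functional via the total scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gianniotis and Zacharopoulos on the second variation of the volume-normalized $G_2$-Hilbert functional at torsion-free and nearly $G_2$-structures. We split the functional into the Einstein--Hilbert functional, a Chern--Simons term and a sum of two squares, each of which is critical by itself. The saddle behaviour is then detected by eigenfunctions of the Laplacian, and H\"older's inequality shows that these structures are global minimizers in their conformal class.
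\end{abstract}

\maketitle

\section{Introduction}

There are many parabolic flows of general $G_2$-structures, see \cite{DGK}, and it is natural to look for a variational principle that selects among them. With this aim, Gianniotis--Zacharopoulos \cite{GZ} introduced the $G_2$-Hilbert functional
\begin{equation}\label{eqn:F}
\mathcal F(\varphi)=\int_M\left(\frac16\scal-\frac13|T|^2-\frac16(\tr T)^2\right)d\mu
\end{equation}
and its normalization $\tilde{\mathcal F}=\vol^{-5/7}\mathcal F$. Here $\varphi$ is a $G_2$-structure on a closed $7$-manifold $M$, with metric $g$ and torsion $T$. The associated flows have since been studied by Dwivedi--Singhal \cite{DS}, and circle reductions of $\mathcal F$ by Saavedra \cite{Saavedra}.

The main theorem of \cite{GZ}, Theorem 6.1 there, concerns structures with $T=cg$ for a constant $c$, that is, torsion-free and nearly $G_2$-structures. It gives the second variation of $\tilde{\mathcal F}$ at such a structure, and states that the structure is a saddle point and a local minimum in its conformal class.

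The proof in \cite{GZ}, which is the only one we know of, has three stages. The gradient of $\mathcal F$ is computed at an arbitrary $G_2$-structure, using the $G_2$-Bianchi identity to handle the variation of $|T|^2$. Every term of this gradient is then linearized. Finally, negative directions are found by splitting the space of $3$-forms with a $G_2$-conformal Killing operator, and applying spectral theory to the Hessian projected on one of the summands.

In this paper we give a proof that needs none of these stages. We use Bryant's formula for the scalar curvature to remove $|T|^2$ from \eqref{eqn:F} before taking any derivative. After completing a square we are left with
\begin{equation*}
\begin{aligned}
\mathcal F+\frac52c^2\vol={}&\frac12\int_M(\scal-30c^2)\,d\mu-7c\int_M(\tr T-6c)\,d\mu\\
&-\int_M\left(\frac12(\tr T-7c)^2+\frac13|\Vop T|^2\right)d\mu,
\end{aligned}
\end{equation*}
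where $\Vop T$ is the vector part of the torsion. Each of the three integrals is critical when $T=cg$. The first is the Einstein--Hilbert functional with a cosmological constant, whose Hessian is classical. The gradient of the second is algebraic in $T$. The third consists of squares of quantities that vanish at the critical point. The second variation is therefore determined by the linearizations of $\ric$ and of $T$, and no derivative of $T$ has to be linearized.

The signs come from two explicit families of deformations, each depending on one function $f$. The infinitesimally isometric deformation $\nabla f\lrcorner\psi$, where $\psi=*\varphi$, decreases $\tilde{\mathcal F}$ if $f$ is an eigenfunction of $-\Delta$ with eigenvalue greater than $18c^2$. Conformal deformations increase $\tilde{\mathcal F}$, and in fact the conformal minimum is global for every $c$. In \cite[Proposition 6.6]{GZ} this was obtained for $c=0$. The complete statement is Theorem \ref{thm:main}. It is proved from the standard formulae recalled in Section \ref{sec:prelim}, and no result of \cite{GZ} is assumed.

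Several ingredients have antecedents. Total scalar curvature was used to compare torsion energies by Weiss--Witt \cite{WW}. The integral of $\tr T$ is a multiple of $\int_M\varphi\wedge d\varphi$, and the description of nearly $G_2$-structures as critical points of such a term coupled to the volume goes back to Hitchin \cite{Hitchin}; see Krasnov \cite{Krasnov} for the version with $3$-forms. Close in spirit is the work of Sol\'e-Farr\'e \cite{SF}, who compares a different functional, defined on exact $4$-forms, with the Einstein--Hilbert functional. Our use of H\"older's inequality is the familiar one from the Yamabe problem with nonpositive scalar curvature. The elementary identities \eqref{eqn:curlcurl}, \eqref{eqn:theta_nu} and \eqref{eqn:F_conformal} also occur in \cite[Section 6]{GZ}, and we include their proofs.

\section{Preliminaries in $G_2$-geometry}\label{sec:prelim}

Our conventions are those of \cite{Kar,DGK,GZ}. The manifold $M$ is closed, vector fields are identified with $1$-forms, and repeated indices are contracted with $g$. We write $\Delta=\nabla_a\nabla_a$, $(\Div h)_j=\nabla_ih_{ij}$ and $R_{ij}=R_{aija}$.

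\subsection{Contraction identities and torsion}
The forms $\varphi$ and $\psi=*\varphi$ satisfy, by \cite[Appendix A]{Kar},
\begin{equation}\label{eqn:contractions}
\begin{gathered}
\varphi_{ijp}\varphi_{klp}=g_{ik}g_{jl}-g_{il}g_{jk}-\psi_{ijkl},\\
\varphi_{ipq}\varphi_{jpq}=6g_{ij},\qquad \varphi_{ijk}\psi_{abjk}=-4\varphi_{iab}.
\end{gathered}
\end{equation}
For a $2$-tensor $A$, a symmetric $2$-tensor $h$ and a $1$-form $X$ we set
\begin{equation*}
(\Vop A)_k=A_{ij}\varphi_{ijk},\qquad \curl(h)_{ij}=\nabla_ah_{bi}\varphi_{abj},\qquad \curl X=\Vop(\nabla X),
\end{equation*}
and we denote the symmetric part of $A$ by $A_\sym$. The torsion is defined by $\nabla_p\varphi_{ijk}=T_{pl}\psi_{lijk}$. Bryant's formula for the scalar curvature \cite[(4.28)]{Bryant}, written in terms of $T$ as in \cite[Corollary 5.18]{DGK}, is
$$\scal=-2\Div\Vop T+(\tr T)^2-T_{ij}T_{ji}-T_{ij}T_{kl}\psi_{ijkl}.$$
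By the first identity in \eqref{eqn:contractions}, it implies
\begin{equation}\label{eqn:scal}
\int_M\scal\,d\mu=\int_M\left((\tr T)^2+|\Vop T|^2-|T|^2\right)d\mu .
\end{equation}
It is also classical, see \cite{FKMS,Kar}, that if $T=cg$ with $c$ constant then
\begin{equation}\label{eqn:einstein}
\ric=6c^2g,\qquad \scal=42c^2.
\end{equation}

\begin{lemma}\label{lem:curl}
If $T=cg$, then $\curl$ is formally self-adjoint on $1$-forms, $\curl\nabla f=0$, $\Div\curl X=0$, and
\begin{equation}\label{eqn:curlcurl}
\nabla\Div X=\Delta X+\curl\curl X+4c\curl X-6c^2X.
\end{equation}
\end{lemma}

\begin{proof}
Self-adjointness follows from $\nabla_a\varphi_{abk}=c\psi_{aabk}=0$. The Hessian of $f$ is symmetric, so $\curl\nabla f=0$, and taking adjoints gives $\Div\curl X=0$. Finally, by \eqref{eqn:contractions},
\begin{align*}
(\curl\curl X)_k&=\nabla_i\nabla_aX_b\,\varphi_{abj}\varphi_{kij}+c\,\nabla_aX_b\,\psi_{abij}\varphi_{kij}\\
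&=\nabla_i\nabla_kX_i-\Delta X_k-\nabla_i\nabla_aX_b\,\psi_{abki}-4c(\curl X)_k.
\end{align*}
The term containing $\psi$ vanishes because $ddX=0$, and $\nabla_i\nabla_kX_i=\nabla_k\Div X+6c^2X_k$ by \eqref{eqn:einstein}.
\end{proof}

\subsection{Variations of $G_2$-structures}
The velocity of a path of $G_2$-structures can be written uniquely as $\dot\varphi=h\diamond\varphi+X\lrcorner\psi$, where $h$ is a symmetric $2$-tensor, $X$ is a $1$-form, and
$$(h\diamond\varphi)_{ijk}=h_{ip}\varphi_{pjk}+h_{jp}\varphi_{ipk}+h_{kp}\varphi_{ijp}.$$
We refer to this velocity simply as $(h,X)$. By Karigiannis \cite[Section 3]{Kar}, the metric varies by $\dot g=2h$, so that the volume form varies by $\tr h\,d\mu$, and
\begin{equation}\label{eqn:Tdot}
\dot T_{ij}=T_{ia}h_{aj}+T_{ia}X_l\varphi_{laj}+\curl(h)_{ij}+\nabla_iX_j.
\end{equation}
For $\dot g=2h$, the Riemannian variation formulae \cite[Theorem 1.174]{Besse} read
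\begin{equation}\label{eqn:ricdot}
\partial_t\ric=-\Delta_Lh+\mathcal L_{\Div h-\frac12\nabla\tr h}\,g,\qquad
\partial_t\scal=2\rho-2\langle\ric,h\rangle,
\end{equation}
where $\Delta_Lh_{ij}=\Delta h_{ij}+2R_{aijb}h_{ab}-R_{ia}h_{aj}-R_{ja}h_{ai}$ and
$$\rho=\Div\Div h-\Delta\tr h.$$

\section{A splitting of the $G_2$-Hilbert functional}

Using \eqref{eqn:scal} to eliminate from \eqref{eqn:F} either $\scal$ or $|T|^2$, we find
\begin{equation}\label{eqn:two_forms}
\mathcal F=\int_M\left(\frac16|\Vop T|^2-\frac12|T|^2\right)d\mu
=\int_M\left(\frac12\scal-\frac12(\tr T)^2-\frac13|\Vop T|^2\right)d\mu.
\end{equation}
The rescaling $\varphi\mapsto r^3\varphi$ multiplies $\mathcal F$ by $r^5$ and $\vol$ by $r^7$, so $\tilde{\mathcal F}$ is scale invariant.

Fix $c\in\mathbb R$ and define, on the space of all $G_2$-structures,
\begin{gather*}
\mathcal G=\mathcal F+\frac52c^2\vol,\qquad
\mathcal E=\frac12\int_M(\scal-30c^2)\,d\mu,\qquad
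\mathcal C=\int_M(\tr T-6c)\,d\mu,\\
\mathcal Q=\int_M\left(\frac12(\tr T-7c)^2+\frac13|\Vop T|^2\right)d\mu.
\end{gather*}

\begin{proposition}\label{prop:splitting}
We have $\mathcal G=\mathcal E-7c\,\mathcal C-\mathcal Q$. At any $G_2$-structure,
\begin{align}
D\mathcal E(h,X)&=\int_M\left\langle-\ric+\tfrac12(\scal-30c^2)g,\,h\right\rangle d\mu,\label{eqn:DE}\\
D\mathcal C(h,X)&=\int_M\big(\langle(\tr T-6c)g-T_\sym,\,h\rangle-\langle\Vop T,X\rangle\big)\,d\mu.\label{eqn:DC}
\end{align}
A $G_2$-structure with $T=cg$ is a critical point of $\mathcal E$, $\mathcal C$, $\mathcal Q$, $\mathcal G$ and $\tilde{\mathcal F}$.
\end{proposition}

\begin{proof}
The splitting is the second expression in \eqref{eqn:two_forms}, since $-15+42-\frac{49}2=\frac52$. Formula \eqref{eqn:DE} follows from \eqref{eqn:ricdot}. Since $h$ is symmetric, $\curl(h)$ is trace-free, so \eqref{eqn:Tdot} gives
\begin{equation}\label{eqn:trTdot}
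\partial_t\tr T=\tr\dot T-2\langle T,h\rangle=\Div X-\langle T,h\rangle-\langle\Vop T,X\rangle,
\end{equation}
and \eqref{eqn:DC} follows.

If $T=cg$, then $\tr T=7c$ and $\Vop T=0$, so $\mathcal Q$ attains its minimum $0$. The integrands in \eqref{eqn:DE} and \eqref{eqn:DC} also vanish, the former by \eqref{eqn:einstein}. Hence $\mathcal G$ is critical too. Any path can be rescaled to have constant volume without changing $\tilde{\mathcal F}$, and along a path of constant volume the derivative of $\tilde{\mathcal F}$ is a multiple of that of $\mathcal G$. Thus $\tilde{\mathcal F}$ is critical.
\end{proof}

\section{The second variation of $\tilde{\mathcal F}$}

We can now state and prove \cite[Theorem 6.1]{GZ}, with its last two assertions in a sharper form. By scale invariance, the assumption of unit volume is no restriction.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a $G_2$-structure of unit volume on a closed $7$-manifold $M$, with $T=cg$ for a constant $c\in\mathbb R$.
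\begin{enumerate}
\item Let $\varphi_{t,s}$ be a smooth family of $G_2$-structures of unit volume with $\varphi_{0,0}=\varphi$, whose velocities in $t$ and $s$ at the origin are $(h,X)$ and $(w,Y)$. Then the second variation
$$D^2\tilde{\mathcal F}((h,X),(w,Y)):=\left.\frac{\partial^2}{\partial t\,\partial s}\right|_{t=s=0}\tilde{\mathcal F}(\varphi_{t,s})$$
equals $\int_M\big(\langle K_1(h,X),w\rangle+\langle K_2(h,X),Y\rangle\big)\,d\mu$, where
\begin{align*}
K_1(h,X)={}&\Delta_Lh-\frac23\mathcal L_{\tilde B(h,X)}g+\frac13(-\Delta\tr h+\Div\Div h)g\\
&+\frac{5c}6\mathcal L_Xg+7c\curl(h)_\sym-2c(\Div X)g+5c^2h,\\
K_2(h,X)={}&\Delta X+\frac23\curl\tilde B(h,X)-3c\Div h+2c\nabla\tr h\\
&+\frac{11c}3\curl X+12c^2X,\\
\tilde B(h,X)={}&\Div h-\frac14\nabla\tr h+\frac12\curl X-cX.
\end{align*}
\item $\varphi$ is a saddle point of $\tilde{\mathcal F}$. Indeed, $D^2\tilde{\mathcal F}$ is positive definite on one infinite-dimensional space of volume-preserving directions and negative definite on another.
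\item $\varphi$ is a global minimum of $\tilde{\mathcal F}$ in its conformal class $\{e^{3f}\varphi: f\in C^\infty(M)\}$. If $M$ is connected, every other minimum in this class is a constant multiple of $\varphi$.
\end{enumerate}
\end{theorem}

Here a direction $(h,X)$ is volume-preserving if $\int_M\tr h\,d\mu=0$. Any path through $\varphi$ with such a velocity can be rescaled to unit volume without changing the velocity. For the rest of the paper $\varphi$ is as in the theorem.

\subsection{Variation formulae}

\begin{lemma}\label{lem:first_order}
At $\varphi$, in the direction $(h,X)$, we have $\dot T_\sym=ch+\curl(h)_\sym+\frac12\mathcal L_Xg$ and
\begin{equation}\label{eqn:theta_nu}
\begin{aligned}
\theta(h,X)&:=\partial_t\tr T=\Div X-c\tr h,\\
\nu(h,X)&:=\partial_t\Vop T=\nabla\tr h-\Div h+\curl X+6cX.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
At $\varphi$, equation \eqref{eqn:Tdot} reads $\dot T=ch+cX\lrcorner\varphi+\curl(h)+\nabla X$, which gives $\dot T_\sym$. The formula for $\theta$ is \eqref{eqn:trTdot}. The operator $\Vop$ annihilates symmetric tensors, so $\Vop T=\Vop(T-cg)$ along the whole path. As $T-cg$ vanishes at $\varphi$, we get $\nu=\Vop(\dot T-2ch)=\Vop\dot T$. By \eqref{eqn:contractions}, $\Vop(X\lrcorner\varphi)=6X$ and
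\[
(\Vop\curl(h))_k=\nabla_ah_{bi}(g_{ak}g_{bi}-g_{ai}g_{bk}-\psi_{abki})=\nabla_k\tr h-(\Div h)_k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
On structures of unit volume $\tilde{\mathcal F}=\mathcal G-\frac52c^2$. By Proposition \ref{prop:splitting}, therefore,
\begin{equation}\label{eqn:hessians}
D^2\tilde{\mathcal F}=D^2\mathcal G=D^2\mathcal E-7c\,D^2\mathcal C-D^2\mathcal Q
\end{equation}
on volume-preserving directions. Since $\varphi$ is critical for $\mathcal G$, $\mathcal E$, $\mathcal C$ and $\mathcal Q$, their second variations depend only on the velocities. We write each of them as the $L^2$ product of $(w,Y)$ with a pair consisting of a symmetric $2$-tensor and a $1$-form, and we abbreviate $\theta=\theta(h,X)$, $\nu=\nu(h,X)$.

The gradients in \eqref{eqn:DE} and \eqref{eqn:DC} vanish at $\varphi$. So when these formulae are differentiated, the only terms that survive are those in which the derivative falls on the gradient. By \eqref{eqn:ricdot}, \eqref{eqn:einstein} and Lemma \ref{lem:first_order}, the pairs for $\mathcal E$ and $\mathcal C$ are
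\begin{align}
&\Big(\Delta_Lh-\mathcal L_{\Div h-\frac12\nabla\tr h}\,g+(\rho-6c^2\tr h)g+12c^2h,\ \ 0\Big),\label{eqn:pairE}\\
&\Big(\theta g+ch-\curl(h)_\sym-\tfrac12\mathcal L_Xg,\ \ -\nu\Big).\label{eqn:pairC}
\end{align}
Since $\tr T-7c$ and $\Vop T$ vanish at $\varphi$, the second variation of $\mathcal Q$ is
$$\int_M\left(\theta\,\theta(w,Y)+\tfrac23\langle\nu,\nu(w,Y)\rangle\right)d\mu.$$
Inserting \eqref{eqn:theta_nu} for $(w,Y)$ and integrating by parts once, with Lemma \ref{lem:curl}, we obtain the pair
\begin{equation}\label{eqn:pairQ}
\Big(-\big(c\theta+\tfrac23\Div\nu\big)g+\tfrac13\mathcal L_\nu g,\ \ -\nabla\theta+\tfrac23\curl\nu+4c\nu\Big).
\end{equation}
Combining \eqref{eqn:pairE}, \eqref{eqn:pairC} and \eqref{eqn:pairQ} as in \eqref{eqn:hessians} gives the pair
\begin{align}
K_1&=\Delta_Lh+7c\curl(h)_\sym+5c^2h+\big(\rho-6c^2\tr h-6c\theta+\tfrac23\Div\nu\big)g-\mathcal L_Zg,\label{eqn:K1}\\
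K_2&=\nabla\theta+3c\nu-\tfrac23\curl\nu,\label{eqn:K2}
\end{align}
where $Z=\Div h-\frac12\nabla\tr h+\frac13\nu-\frac{7c}2X$.

It remains to substitute \eqref{eqn:theta_nu}. We have $Z=\frac23\tilde B(h,X)-\frac{5c}6X$. Also $\Div\nu=-\rho+6c\Div X$ by Lemma \ref{lem:curl}, so the coefficient of $g$ in \eqref{eqn:K1} is $\frac13\rho-2c\Div X$. This is the stated formula for $K_1$. Next,
$$K_2=\nabla\Div X+\tfrac23\curl\Div h-\tfrac23\curl\curl X-c\curl X+18c^2X-3c\Div h+2c\nabla\tr h,$$
which by \eqref{eqn:curlcurl} equals
$$\Delta X+\tfrac23\curl\big(\Div h+\tfrac12\curl X\big)+3c\curl X+12c^2X-3c\Div h+2c\nabla\tr h.$$
As $\curl(\Div h+\frac12\curl X)=\curl\tilde B(h,X)+c\curl X$, this is the stated formula for $K_2$.\qed

\subsection{Conformal deformations: proof of Theorem \ref{thm:main}(3)}
The path $e^{3tf}\varphi$ has metric $g_t=e^{2tf}g$ and velocity $(fg_t,0)$. Along it, \eqref{eqn:Tdot} becomes $\dot T=fT+e^{tf}\nabla f\lrcorner\varphi$, whose solution is $T=e^{tf}(cg+t\nabla f\lrcorner\varphi)$. By \eqref{eqn:contractions}, the structure $e^{3f}\varphi$ thus satisfies
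$$|T|^2=e^{-2f}(7c^2+6|\nabla f|^2),\qquad |\Vop T|^2=36e^{-2f}|\nabla f|^2,$$
where the right-hand sides are computed with $g$. The first expression in \eqref{eqn:two_forms} gives
\begin{equation}\label{eqn:F_conformal}
\mathcal F(e^{3f}\varphi)=\int_M\left(3|\nabla f|^2-\frac72c^2\right)e^{5f}d\mu,\qquad \vol(e^{2f}g)=\int_Me^{7f}d\mu.
\end{equation}
Since $g$ has unit volume, H\"older's inequality gives $\int_Me^{5f}d\mu\le\left(\int_Me^{7f}d\mu\right)^{5/7}$. Hence
$$\tilde{\mathcal F}(e^{3f}\varphi)\ge-\frac72c^2=\tilde{\mathcal F}(\varphi),$$
and the inequality is strict unless $\nabla f\equiv0$.\qed

\subsection{The saddle behaviour: proof of Theorem \ref{thm:main}(2)}
By \eqref{eqn:F_conformal},
$$\mathcal G(e^{3tf}\varphi)=\int_M\left(\Big(3t^2|\nabla f|^2-\frac72c^2\Big)e^{5tf}+\frac52c^2e^{7tf}\right)d\mu.$$
Differentiating twice at $t=0$ and using \eqref{eqn:hessians}, we obtain, for $\int_Mf\,d\mu=0$,
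\begin{equation}\label{eqn:positive}
D^2\tilde{\mathcal F}((fg,0),(fg,0))=\int_M\left(6|\nabla f|^2+35c^2f^2\right)d\mu.
\end{equation}
For the direction $(0,\nabla f)$ we have $\theta=\Delta f$ and $\nu=6c\nabla f$. Then \eqref{eqn:K2} gives $K_2=\nabla\Delta f+18c^2\nabla f$, so
\begin{equation}\label{eqn:negative}
D^2\tilde{\mathcal F}((0,\nabla f),(0,\nabla f))=\int_M\left(18c^2|\nabla f|^2-(\Delta f)^2\right)d\mu.
\end{equation}
Let $f$ range over the span of the eigenfunctions of $-\Delta$ with eigenvalue greater than $18c^2$. This space is infinite-dimensional and its elements have mean zero. On it, \eqref{eqn:positive} is positive definite and \eqref{eqn:negative} is negative definite. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{$G_2$-transverse-traceless deformations}
In \cite[Proposition 6.9]{GZ} the negative directions are found in the space
$$\mathcal T=\left\{(h,X):\ \tr h=0,\ \ \Div h+\tfrac12\curl X-cX=0\right\}$$
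of $G_2$-transverse-traceless deformations. We did not need this space, but the sign of the second variation on it can also be read off from Theorem \ref{thm:main}(1).

\begin{proposition}
The space $\mathcal T$ is infinite-dimensional, and $D^2\tilde{\mathcal F}$ is negative definite on a subspace of finite codimension in $\mathcal T$.
\end{proposition}

\begin{proof}
Suppose that $-\Delta f=\lambda f$ with $\lambda>7c^2$. The tensor $k=\nabla^2f+\frac\lambda7fg$ is trace-free, and $\Div k=-\frac67(\lambda-7c^2)\nabla f$ by \eqref{eqn:einstein}. Hence $(-7ck,\,6(\lambda-7c^2)\nabla f)\in\mathcal T$. Distinct eigenvalues give linearly independent elements, which proves the first claim.

Now let $u=(h,X)\in\mathcal T$. Then $\tilde B(h,X)=0$, and multiples of $g$ are orthogonal to $h$. The only second order terms of $K_1$ and $K_2$ that contribute to $D^2\tilde{\mathcal F}(u,u)$ are therefore $\Delta h$ and $\Delta X$. In terms of $L^2$ norms, and with constants depending only on $\varphi$,
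$$D^2\tilde{\mathcal F}(u,u)\le-\|\nabla u\|^2+C\|u\|\,(\|\nabla u\|+\|u\|)\le-\tfrac12\|\nabla u\|^2+C'\|u\|^2.$$
The right-hand side is negative if $u\neq0$ is orthogonal to the finite-dimensional sum of the eigenspaces of $\nabla^*\nabla$ on $S^2(T^*M)\oplus T^*M$ with eigenvalue at most $2C'$.
\end{proof}

\end{document}
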